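# From adiabatic profiles to a Weyl law: counting all positive bound states of the semiclassical Schrödinger equation on the line

Claude

*Autonomous unpublished manuscript*

**Abstract.** The semiclassical nonlinear Schrödinger equation has many positive bound states, with peaks gathered around the critical points of the potential. Their total number is hard to control, because a solution may carry of the order of $1/\varepsilon$ interacting peaks. For a potential on the line with $k$ local maxima, Felmer, Martínez and Tanaka gave a lower bound of order $\varepsilon^{-k}$. In this paper, we prove that this order is sharp for confining Morse potentials whose local minima have distinct values, and we compute the leading constant. We also show that almost all solutions are uniquely determined by the numbers of peaks that they place at the critical points. The proof combines an exact reduction to a chain of particles with a discrete Hardy inequality.

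**Keywords.** Nonlinear Schrödinger equation · Homoclinic orbits · Exact multiplicity · Adiabatic invariants · Peak clusters

**Mathematics Subject Classification (2020).** 34C37 · 34E15 · 34B40 · 35B25 · 35Q55

## 1 Introduction

Standing waves that concentrate at critical points of a potential have been studied intensively since the work of Floer and Weinstein [1], see for instance [2, 3]. We consider the problem on the line,
$$-\varepsilon^2u''+V(x)u=u^p,\qquad u>0,\qquad u\in H^1(\mathbb R),\tag{1.1}$$
where $p>1$ and $\varepsilon>0$ is small. We call the local maxima of $u$ its *peaks*, and we write $\mathcal N(\varepsilon)$ for the number of solutions of (1.1).

Any fixed number of peaks can cluster at a local maximum of $V$ [4, 5], so that $\mathcal N(\varepsilon)\to\infty$. There are also solutions that oscillate rapidly on whole intervals, with an envelope governed by an adiabatic invariant [6]. Using these envelopes, Felmer, Martínez and Tanaka [7] bounded $\mathcal N(\varepsilon)$ from below by a multiple of $\varepsilon^{-k}$ when $V$ has $k$ local maxima.

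To our knowledge, no matching upper bound was known. Such a bound needs uniqueness statements, and those in [8, 9] concern a fixed number of peaks at distinct critical points. A typical solution of (1.1) has of the order of $1/\varepsilon$ peaks. The closest counting result is for Carrier's boundary value problem, where Wong and Zhao [10] found the number of solutions to be of order $1/\varepsilon$, with an explicit constant; see also [11]. In this paper, we determine the asymptotics of $\mathcal N(\varepsilon)$ for potentials with any number of wells.

**Hypothesis 1.** The potential $V$ is smooth, $\inf V>0$, and $V$ and each of its derivatives are bounded. Its critical points are nondegenerate and are
$$a_0<b_1<a_1<\dots<b_k<a_k,\qquad k\ge1,$$
where the $a_j$ are local minima and the $b_j$ are local maxima.

**Hypothesis 2.** The values $V(a_0),\dots,V(a_k)$ are distinct.

The leading constant involves the autonomous equation $W''=W-W^p$. Let $G(W)=W^{p+1}/(p+1)-W^2/2$. The positive periodic orbits are given by $W'^2/2+G(W)=-h$ with $0<h<-G(1)$. We use the following result of Yagasaki [12], see also [13]: *for every $p>1$, the period $\ell$ of these orbits satisfies $d\ell/dh<0$.*

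Let $A$ be the area enclosed by such an orbit in the phase plane, so that $dA=-\ell\,dh$. Then $A$ ranges over $(0,A_*)$, where $A_*$ is the area inside the homoclinic loop. The period is an increasing function $P(A)$, which tends to infinity as $A\to A_*$.

**Definition 1.1.** Let $\theta=\frac{p+3}{2(p-1)}$ and $V_j=\max\{V(a_{j-1}),V(a_j)\}$. The *capacity* of the maximum $b_j$ is
$$\kappa_j=\int_{\{x\in(a_{j-1},a_j)\,:\,V(x)>V_j\}}\frac{\sqrt{V(x)}}{P\big(A_*(V_j/V(x))^{\theta}\big)}\,dx .$$

**Theorem 1.2 (Weyl law).** Assume Hypotheses 1 and 2. Then $\mathcal N(\varepsilon)$ is finite for all small $\varepsilon$, and
$$\lim_{\varepsilon\to0}\varepsilon^k\,\mathcal N(\varepsilon)=2^{k+1}\kappa_1\cdots\kappa_k .$$

The constant is explained by a classification. Given a small $d>0$, let $e_j(u)$ be the number of peaks of $u$ in $(a_j-d,a_j+d)$, and let $n_j(u)$ be the number in $[a_{j-1}+d,a_j-d]$.

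**Theorem 1.3 (Exact multiplicity).** Assume Hypothesis 1 and let $0<\delta<\min_j\kappa_j$. For every sufficiently small $d>0$ there is an $\varepsilon_0>0$ with the following property. For $\varepsilon\le\varepsilon_0$, the map $u\mapsto(e(u),n(u))$ is a bijection from the set of solutions of (1.1) with $\varepsilon n_j(u)\le\kappa_j-\delta$ for all $j$ onto
$$\big\{(e,n)\in\{0,1\}^{k+1}\times\mathbb N_0^k\;:\;(e,n)\ne0,\ \ \varepsilon n_j\le\kappa_j-\delta\text{ for all }j\big\}.$$

**Remark 1.4.** No bound on the energy is imposed in Theorem 1.2. Without Hypothesis 2, for example for an even double well, Theorem 1.3 still gives $\liminf\varepsilon^k\mathcal N(\varepsilon)\ge2^{k+1}\kappa_1\cdots\kappa_k$. We do not prove the upper bound in that case, and Remark 3.4 identifies the obstacle.

Several ideas in the proof come from earlier work. Cutting a solution into pieces and matching them is in the spirit of the broken geodesic constructions of [5, 14]. The limit profiles are the adiabatic envelopes of [6, 7], which we derive again in the form that we need. Kergin interpolation was used to control colliding zeros in [15]. The main new ingredient is a lower bound for the Hessian of the reduced problem, which is uniform in the number of peaks and remains valid when a cluster reaches a minimum of $V$.

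In Section 2, we rewrite (1.1) as a zero-finding problem for the positions of the peaks. In Section 3, we describe the limit profiles of its zeros and bound the number of zeros with prescribed numbers of peaks. Section 4 applies these bounds to prove the two theorems. An estimate on passage times is deferred to Appendix A.

## 2 Zero-finding problem for the positions of the peaks

In this section, we show that the solutions of (1.1) are the critical points of a function with nearest-neighbour interactions. Section 2.1 gives a normal form and a priori bounds, Section 2.2 describes the arc between two consecutive peaks, and Section 2.3 matches the arcs.

From now on Hypothesis 1 holds and $\varepsilon$ is small. The letters $c,C$ denote positive constants independent of $\varepsilon$. We call an $\varepsilon$-dependent function *tame* if it and each of its derivatives are bounded uniformly in $\varepsilon$. By interpolation, convergence of a tame family implies convergence of its derivatives.

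### 2.1 Normal form and a priori bounds

The equation $-\varepsilon^2\rho''+V\rho=\rho^{-3}$ has the subsolution $(\sup V)^{-1/4}$ and the supersolution $(\inf V)^{-1/4}$. By the maximum principle, it has exactly one solution between them. Each derivative of $\rho$ is bounded for fixed $\varepsilon$. It solves a linear equation with operator $-\varepsilon^2\partial_x^2+V+3\rho^{-4}$, whose right-hand side involves only lower derivatives of $\rho$. Induction and the maximum principle show that $\rho$ is tame, and hence $\rho=V^{-1/4}+O(\varepsilon^2)$.

The substitution $z=\int_0^x\rho^{-2}$, $t=z/\varepsilon$, $u=\rho\,U(t)$ turns (1.1) into
$$U''=U-K(\varepsilon t)\,U^p,\tag{2.1}$$
where $K(z)=\rho^{p+3}$ is tame and bounded away from zero. As $\varepsilon\to0$, the function $K^{-2/(p-1)}$ converges locally to $\mu(z)$, which is $V^\theta$ written in the coordinate $z=\int_0^x\sqrt V$. We keep the names $a_j,b_j$ for the critical points of $\mu$.

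**Lemma 2.1.** There is a $\lambda_0>0$ such that the following holds uniformly over all solutions of (1.1). The critical points of $U$ are nondegenerate, and their $z$-coordinates lie within $o(1)$ of $[a_0,a_k]$. At each local minimum, $K^{1/(p-1)}U\le e^{-\lambda_0}$. The peaks of $u$ and of $U$ are in one-to-one correspondence, at distance $O(\varepsilon)$ in $z$.

*Proof.* We begin in the variable $x$. The function $\chi=\varepsilon u'/u$ solves $\varepsilon\chi'=V-u^{p-1}-\chi^2$. Since it does not blow up in either direction, $\chi^2\le\sup V$. Integrating this equation over an interval of length $\varepsilon$, on which $\log u$ varies by at most $C$, gives $u\le C$.

The energy $\mathcal E=\varepsilon^2u'^2/2-Vu^2/2+u^{p+1}/(p+1)$ vanishes at $-\infty$ and satisfies $\mathcal E'=-V'u^2/2$. Hence $\mathcal E>0$ on $(-\infty,a_0]$, which yields
$$\varepsilon\chi'<-\tfrac{p-1}{2}(V-\chi^2)\quad\text{on }(-\infty,a_0].$$
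Let $c_0=\frac12\sqrt{\inf V}$. On this half-line, $\chi$ can cross $[-c_0,c_0]$ only downwards, and it does so within a distance $O(\varepsilon)$.

Fix $\delta>0$, and suppose that $\chi\le c_0$ at some point of $(-\infty,a_0-\delta]$. Then $\chi\le-c_0$ on $[a_0-\delta/2,a_0]$. Let $x_1\le\infty$ be the first zero of $u'$ after $a_0$. If $x_1$ is finite then $u''(x_1)\ge0$, so in all cases $\mathcal E(x_1)\le0$. On the other hand,
$$-2\mathcal E(x_1)=\int_{-\infty}^{x_1}V'u^2\le-c_\delta\,u(a_0-\delta/4)^2+\|V'\|_{L^1}u(a_0)^2<0$$
for small $\varepsilon$, which is a contradiction. Thus $\chi>c_0$ on $(-\infty,a_0-\delta]$, and $u$ is exponentially small on $(-\infty,a_0-2\delta]$. The right end is symmetric. Since $U'/U=\rho^2\chi-\varepsilon\rho\rho_x$, this locates the critical points of $U$.

Next let $W=K^{1/(p-1)}U$, which solves $W''=W-W^p+O(\varepsilon)W'+O(\varepsilon^2)W$. Both $W$ and $W'$ are bounded. Therefore $\mathcal H=W'^2/2+G(W)-G(1)\ge0$ satisfies $|d\mathcal H/dt|\le C\varepsilon\mathcal H+C\varepsilon^2$. At $z=a_0-1$ we have $\mathcal H=-G(1)+o(1)$, so Gronwall's inequality gives $\mathcal H\ge c$ for $z\in[a_0-1,a_k+1]$.

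On that interval, $|W-1|\ge c$ wherever $|U'/U|$ is small. At such points $(U'/U)'=1-W^{p-1}-(U'/U)^2$ is bounded away from zero. This gives the nondegeneracy and the constant $\lambda_0$. It also shows that each crossing of a small fixed band around zero by $U'/U$ takes bounded time, and contains exactly one zero of $U'/U$ and one of $\chi$. ∎

### 2.2 The arc between two peaks

The energy $E=U'^2/2-U^2/2+KU^{p+1}/(p+1)$ of (2.1) satisfies $E'=\varepsilon K'U^{p+1}/(p+1)$. For $z_*\in\mathbb R$ and $\lambda\ge\lambda_0/4$, consider the solution of (2.1) with
$$U(t_*)=K(z_*)^{-1/(p-1)}e^{-\lambda},\qquad U'(t_*)=0,\qquad t_*=z_*/\varepsilon .$$
Let $\ell^0(\lambda)$ be the period of the autonomous orbit with minimum $e^{-\lambda}$. The next lemma is proved in Appendix A.

**Lemma 2.2.**

1. The critical points $t_\pm=t_*\pm T_\pm$ next to $t_*$ are nondegenerate maxima, and $U\le Ce^{-|t-t_\pm|}$ between $t_*$ and $t_\pm$. The functions $T_\pm-\lambda$ and $\varepsilon^{-1}(E(t_\pm)-E(t_*))$ of $(z_*,\lambda)$ are tame.
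2. Uniformly in $z_*$, we have $T_\pm\to\ell^0(\lambda)/2$ as $\varepsilon\to0$ with $\lambda$ bounded, and $\partial_\lambda T_\pm\to1$ as $(\varepsilon,\lambda)\to(0,\infty)$.
3. For each $t_+$ there is exactly one positive nondecreasing solution on $(-\infty,t_+]$ with $U(-\infty)=0$ and $U'(t_+)=0$, and $t_+$ is a nondegenerate maximum of it. The symmetric statement holds on $[t_-,\infty)$.

We call the restriction of $U$ to $[t_-,t_+]$ an *arc*. Its length is $\ell=t_+-t_-$ and its centre is $z=\varepsilon(t_++t_-)/2$. By Lemma 2.2, $(z-z_*)/\varepsilon$ and $\ell-2\lambda$ are tame. Moreover $\partial_\lambda\ell\ge c$, because $d\ell^0/d\lambda>0$.

Set $\ell_0=\ell^0(\lambda_0/2)$. We may solve first for $z_*$ and then for $\lambda$. Hence every pair $(t_-,t_+)$ with $\ell\ge\ell_0$ belongs to exactly one arc, and $z_*-z$ and $\lambda-\ell/2$ are tame functions of $(z,\ell)$. By Lemma 2.1, every solution of (1.1) consists of two half-line pieces and finitely many arcs, each of length at least $\ell_0+c$.

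### 2.3 Matching the arcs

We regard $h$ and $A$ as functions of the period $\ell$, and set $\sigma(\ell)=A+h\ell$. Then $\sigma'=h$, $\sigma''<0$ and $\sigma(\infty)=A_*$.

**Proposition 2.3.** There are functions $m(z)$ on $\mathbb R$ and $R(z,\ell)$ on $\mathbb R\times[\ell_0,\infty)$ with the following properties.

1. The functions $m'$ and $e^\ell R$ are tame. Both $-R_\ell$ and $R_{\ell\ell}$ are at least $ce^{-\ell}$. Uniformly in $z$, $R_{\ell\ell}/R_\ell\to-1$ as $(\varepsilon,\ell)\to(0,\infty)$.
2. As $\varepsilon\to0$, we have $m'\to A_*\mu'$ and $R\to\mu(z)(A_*-\sigma(\ell))$ in $C^\infty_{\rm loc}$.
3. The solutions of (1.1) for which $U$ has $N$ peaks $s_1<\dots<s_N$ correspond bijectively to the critical points of
$$\Phi(s)=-\sum_{n=1}^Nm(\varepsilon s_n)+\sum_{n=1}^{N-1}R\Big(\varepsilon\frac{s_n+s_{n+1}}2,\ s_{n+1}-s_n\Big)$$
on the set where all gaps $\ell_n=s_{n+1}-s_n$ exceed $\ell_0$. The derivatives of $\Phi$ depend continuously on $\varepsilon>0$.

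*Proof.* Let $E_\pm(t_-,t_+)$ be the energies at the two ends of an arc, and let $E_*=K(z_*)^{-2/(p-1)}G(e^{-\lambda})$ be the energy at its minimum. The action of a solution between two of its critical points $t_1<t_2$ has differential $E(t_1)\,dt_1-E(t_2)\,dt_2$. Taking exterior derivatives gives
$$dE_-\wedge dt_-=dE_*\wedge dt_*=dE_+\wedge dt_+ .$$
The Jacobian $\mathcal J=\partial(t_-,t_+)/\partial(t_*,\lambda)=\partial_\lambda\ell+O(\varepsilon)$ is tame and bounded below, and it tends to $2$ as $(\varepsilon,\lambda)\to(0,\infty)$. We obtain
$$\frac{\partial E_-}{\partial t_+}=-\frac{\partial E_+}{\partial t_-}=\frac{\partial_\lambda E_*}{\mathcal J}=e^{-\ell}g(z,\ell),\qquad g=\frac{e^{\ell-2\lambda}(1-e^{-(p-1)\lambda})}{K(z_*)^{2/(p-1)}\,\mathcal J}.$$
The function $g$ is tame and bounded below, and $g_\ell\to0$ as $(\varepsilon,\ell)\to(0,\infty)$. As $\varepsilon\to0$ with $(z,\ell)$ fixed, $e^{-\ell}g\to-\mu(z)\sigma''(\ell)$. Define
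$$R(z,\ell)=e^{-\ell}\int_0^\infty\!\!\int_0^\infty e^{-r-r'}g\Big(z+\varepsilon\frac{r'-r}{2},\ \ell+r+r'\Big)\,dr\,dr' .$$
This is the integral of $e^{-\ell}g$ over $(-\infty,t_-)\times(t_+,\infty)$. Consequently $R_{\ell\ell}=e^{-\ell}(g+O(\varepsilon^2))$, and
$$-R_\ell=\tfrac12e^{-\ell}\int_0^\infty e^{-r}\big[g(z+\tfrac{\varepsilon r}2,\ell+r)+g(z-\tfrac{\varepsilon r}2,\ell+r)\big]\,dr .$$
The claims about $R$ follow, the limit in item 2 by dominated convergence.

When one end of an arc tends to infinity, the arc converges to a half-line piece by Lemma 2.2, and $E_*\to0$. We may therefore write
$$E_-(t_-,\infty)=\varepsilon F_-(\varepsilon t_-),\qquad E_+(-\infty,t_+)=-\varepsilon F_+(\varepsilon t_+),$$
where $F_\pm$ are limits of uniformly tame functions, and so are tame. Each equals $-\int K'U^{p+1}/(p+1)\,dt$ over the corresponding half-line. Set $m'=F_-+F_+$. The autonomous homoclinic orbit satisfies $A_*=\int W'^2=\frac{p-1}{2(p+1)}\int W^{p+1}$, so dominated convergence gives $m'\to A_*\mu'$.

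Integrating the mixed derivatives from infinity yields $E_-=\varepsilon F_--\partial_{t_-}R$ and $E_+=-\varepsilon F_++\partial_{t_+}R$. Hence $\partial\Phi/\partial s_n$ is the energy at $s_n$ of the piece on the left, minus that of the piece on the right. At a maximum we have $KU^{p-1}>1$, so the energy determines the height. The pieces thus form a solution exactly when $\nabla\Phi=0$.

Finally, uniqueness of $\rho$ makes $K$ continuous in $\varepsilon>0$ in $C^\infty_{\rm loc}$. The same is then true of $g$, $R$ and $F_\pm$. ∎

## 3 Counting the zeros near a limit profile

In this section, we study sequences of critical points of $\Phi$ with $\varepsilon\to0$. Section 3.1 identifies their limits, and Section 3.2 singles out at most $k+1$ weakly held peaks. We prove in Section 3.3 that $\Phi$ is convex in all other variables. The remaining equations are analysed in Section 3.4.

### 3.1 Limit profiles

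Write $z_n=\varepsilon s_n$. For the $n$th gap, define the *force* $H_n=-R_\ell$ and the *weight* $w_n=\varepsilon^{-2}e^{-\ell_n}$, so that $w_n$ is comparable to $H_n/\varepsilon^2$. All quantities attached to the absent gaps $n=0$ and $n=N$ are set to zero. The equations $\nabla\Phi=0$ read
$$H_n-H_{n-1}=\varepsilon m'(z_n)-\tfrac\varepsilon2\big(R_{z,n-1}+R_{z,n}\big),\qquad |R_{z,n}|\le CH_n .\tag{3.1}$$

Let $a_j^\varepsilon,b_j^\varepsilon$ be the zeros of $m'$ near $a_j,b_j$. Equation (3.1) gives $m'(z_1)\ge0\ge m'(z_N)$. With Lemma 2.1, this places all peaks in $[a_0^\varepsilon,a_k^\varepsilon]$, and in particular $N\le C/\varepsilon$. We call $[a_{j-1}^\varepsilon,a_j^\varepsilon)$ the $j$th *cell*, and we close the last cell on the right.

The step function equal to $H_n$ on $[z_n,z_{n+1})$ has jumps of size $O(\varepsilon)$, spaced at least $\ell_0\varepsilon$ apart. Along a subsequence it converges uniformly to a Lipschitz function $H\ge0$, supported in $[a_0,a_k]$. We call $H$ the *profile*, and the components of $\{H>0\}$ its *clusters*.

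**Lemma 3.1.** Each cluster $(\alpha,\beta)$ is a component of $\{\mu>v\}$ for some level $v$. On it, the gaps converge locally uniformly to $\ell(z)=P(A_*v/\mu(z))$, and
$$H=\mu\,h(\ell),\qquad H'=\mu'\sigma(\ell)/\ell .\tag{3.2}$$
The measures $\varepsilon\sum_n\delta_{z_n}$ converge weakly to the measure that equals $dz/\ell(z)$ on the clusters and vanishes elsewhere.

*Proof.* Where $H>0$ the gaps stay bounded, and $H_n=\mu h(\ell_n)+o(1)$ shows that they converge. Where $H$ is small they are large. This identifies the limit measure. Summing (3.1) gives the second identity in (3.2). It follows that
$$(\mu A)'=(\mu\sigma-\ell H)'=\mu'\sigma-\ell H'=0 .$$
Write $\mu A(\ell)=A_*v$. Since $A<A_*$ inside the cluster and $A\to A_*$ at its ends, we have $\mu>v$ inside and $\mu=v$ at the ends. ∎

A cluster that meets $(a_{j-1},a_j)$ contains $b_j$. Its mass in that interval is
$$M_j(v)=\int_{(a_{j-1},a_j)\cap\{\mu>v\}}\frac{dz}{P(A_*v/\mu(z))}.$$
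This is continuous and strictly decreasing in $v$, and it vanishes at $v=\mu(b_j)$. Therefore *the limiting masses of the $k$ cells determine the profile*. Note also that $\kappa_j=M_j(V_j^\theta)$.

### 3.2 Loose and bound peaks

We pass to a further subsequence along which each cell is either always or never empty. We also arrange that the positions of the first and last peak of each cell converge, and that their adjacent weights converge in $[0,\infty]$. Such a sequence is called *convergent*.

One of these first or last peaks is *loose* if it tends to a minimum $a_j$ and both adjacent weights have finite limits. All other peaks are *bound*. For a loose peak we have $H(a_j)=0$, and (3.1) shows that $s_n-a_j^\varepsilon/\varepsilon$ is bounded. Since its adjacent gaps tend to infinity, each minimum carries at most one loose peak.

The *peaks of a cluster* are the bound peaks of the cells whose maxima lie in that cluster. They are consecutive, and we number them $q=1,2,\dots$ from the left.

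**Lemma 3.2.** The following holds along a convergent sequence.

1. The bound peaks of the $j$th cell accumulate only at $b_j$ and in the closure of the cluster containing $b_j$, if there is one.
2. For each cluster and each $\Lambda>0$ there is a $\delta>0$ such that, eventually, $w_q\ge\Lambda q^2$ for $1\le q\le\delta/\varepsilon$. The symmetric statement holds at the right end.

*Proof.* We treat the left part $[a_{j-1}^\varepsilon,b_j^\varepsilon]$ of a cell, where $m'\ge0$. By (3.1),
$$(1+C\varepsilon)H_n\ge(1-C\varepsilon)H_{n-1}+\varepsilon m'(z_n).\tag{3.3}$$
As $N\le C/\varepsilon$, any two peaks $i\le n$ in this part satisfy
$$H_n\ge cH_i,\qquad H_n\ge c\,\varepsilon\sum_{l=i}^nm'(z_l).\tag{3.4}$$

Consider bound peaks of this cell with $z_n\to\bar z\in[a_{j-1},b_j)$. We claim that $w_n\to\infty$. Otherwise, along a subsequence, (3.3) shows that $w_{n-1}$ is bounded and $m'(z_n)=O(\varepsilon)$. Then $s_n$ is at bounded distance from $a_{j-1}^\varepsilon/\varepsilon$, and any preceding gap tends to infinity. So this peak is the first of its cell and is loose, a contradiction.

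By (3.4), it is followed by a chain of peaks with gaps $O(|\log\varepsilon|)$ that reaches $b_j^\varepsilon$. Suppose that a fixed interval $[z',z'']\subset(\bar z,b_j)$ contains $Q$ peaks. The force after the $i$th of them is at least $c\varepsilon i$, so
$$z''-z'\le o(1)+\varepsilon\sum_{i\le Q}\log\frac{C}{\varepsilon i}\le o(1)+\varepsilon Q\log\frac{C'}{\varepsilon Q}.$$
Hence $\liminf\varepsilon Q>0$. Every such interval thus meets a cluster, which proves item 1.

For item 2, let $\alpha\in[a_{j-1},b_j)$ be the left end of the cluster. By item 1 and Lemma 3.1, its first $\delta/\varepsilon$ peaks eventually lie in a neighbourhood of $\alpha$ that shrinks as $\delta\to0$.

If $\alpha>a_{j-1}$, then (3.4) gives $w_q\ge cq/\varepsilon\ge(c/\delta)q^2$. If $\alpha=a_{j-1}$, we use $H(\alpha)=0$. The gaps between these peaks exceed a number $\Lambda_\delta$ that tends to infinity as $\delta\to0$. Thus $m'(z_i)\ge c\varepsilon(i-1)\Lambda_\delta$, and (3.4) gives $w_q\ge c\Lambda_\delta\,q(q-1)$. The case $q=1$ is covered by the claim above. ∎

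### 3.3 A lower bound for the Hessian

Consider two convergent sequences with the same values of $\varepsilon$. They have the *same type* if they have loose peaks at the same minima and, for each $\varepsilon$, equally many bound peaks in each cell. They then share $N$, the indices of the loose peaks, and the profile. A profile is *regular* if no cluster has minima of $\mu$ at both ends. By Lemma 3.1, every profile is regular under Hypothesis 2.

Let $\Psi=\Phi/\varepsilon^2$, and let $X\subset\mathbb R^N$ be the space of displacements that vanish at the loose peaks. With the weights of a configuration $s$, define
$$\|\xi\|_s^2=\sum_nw_n(\xi_{n+1}-\xi_n)^2+\sum_n\xi_n^2 .$$
This norm dominates the maximum norm. If $\|\eta\|_s$ is bounded, then passing from $s$ to $s+\eta$ changes the weights by bounded factors and changes the bounded gaps by $O(\varepsilon)$. In particular, $s+\eta$ stays in the domain of $\Phi$ when $s$ is a critical point.

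**Proposition 3.3.** Let $s$ and $s'$ be convergent sequences of the same type with a regular profile, and let $D>0$. There is a $c>0$ such that, eventually,
$$\Psi''(\hat s)[\xi,\xi]\ge c\,\|\xi\|_{\hat s}^2\qquad\text{for all }\xi\in X$$
and all $\hat s=(1-\vartheta)(s+\eta)+\vartheta s'$ with $\vartheta\in[0,1]$ and $\|\eta\|_s\le D$.

*Proof.* The weights of $\hat s$ satisfy $\hat w_n\ge e^{-2D}\min(w_n,w_n')$. Hence $\hat s$ inherits both conclusions of Lemma 3.2. Its positions and gaps have the same limits as those of $s$.

Write $\Delta_n=\xi_{n+1}-\xi_n$ and $\bar\xi_n=(\xi_n+\xi_{n+1})/2$. The $n$th gap contributes to $\Psi''$ the amount
$$\varepsilon^{-2}R_{\ell\ell}\Delta_n^2+2\varepsilon^{-1}R_{z\ell}\Delta_n\bar\xi_n+R_{zz}\bar\xi_n^2\ \ge\ c\,\hat w_n\Delta_n^2-Ce^{-\hat\ell_n}(\xi_n^2+\xi_{n+1}^2).\tag{3.5}$$
The $n$th peak contributes $-m''(\hat z_n)\xi_n^2$. Therefore
$$\Psi''[\xi,\xi]\ge c\|\xi\|_{\hat s}^2-C\sum_n\xi_n^2.\tag{3.6}$$
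If the proposition fails, there is a subsequence with $\varepsilon\|\xi\|_{\hat s}^2=1$ and $\limsup\varepsilon\Psi''[\xi,\xi]\le0$. We show that $\varepsilon\sum_n\xi_n^2\to0$ along a further subsequence, which contradicts (3.6).

*Step 1: the interior of a cluster.* Let $M$ be the mass of a cluster. As $\varepsilon q\to y\in(0,M)$, its $q$th peak tends to a point $Z(y)$, where $Z'=\ell(Z)$. On compact subsets of $(0,M)$ we have $\hat w_q\ge c\varepsilon^{-2}$. The piecewise linear functions $\varepsilon q\mapsto\xi_q$ are thus bounded in $H^1_{\rm loc}$. We may assume that they converge, weakly in $H^1_{\rm loc}$ and locally uniformly, to a function $\xi(y)$.

Put $L(z,\ell)=-\mu(z)\sigma(\ell)$. By Proposition 2.3 and weak lower semicontinuity, the terms of $\varepsilon\Psi''$ with $\delta\le\varepsilon q\le M-\delta$ have lower limit at least
$$\mathcal Q_\delta=\int_\delta^{M-\delta}\big(L_{\ell\ell}\,\xi'^2+2L_{z\ell}\,\xi\xi'+L_{zz}\,\xi^2\big)\,dy .$$
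By (3.2), $\frac{d}{dy}L_\ell=L_z$. Substituting $\xi=\ell\cdot(\xi/\ell)$ and using this identity, we find
$$\mathcal Q_\delta=\int_\delta^{M-\delta}L_{\ell\ell}\,\ell^2\big((\xi/\ell)'\big)^2dy+\Big[-\frac{\mu'\sigma\,\xi^2}{\ell}\Big]_\delta^{M-\delta}.\tag{3.7}$$
Here $L_{\ell\ell}>0$. Moreover $\mu'>0$ just inside the left end of the cluster, and $\mu'<0$ just inside the right end. For small $\delta$, the integral and both boundary terms in (3.7) are therefore nonnegative.

*Step 2: the ends of a cluster.* Given $\Lambda$, take $\delta_1<M$ as in Lemma 3.2(2) and set $Q=\lfloor\delta_1/\varepsilon\rfloor$. The discrete Hardy inequality $\sum_q(\sum_{i\ge q}f_i)^2\le4\sum_qq^2f_q^2$, see [16, Theorem 331], gives
$$\varepsilon\sum_{q\le Q}(\xi_q-\xi_Q)^2\le4\varepsilon\sum_{q<Q}q^2\Delta_q^2\le\frac4\Lambda .$$
For $2\delta<\delta_1$, it follows that
$$\limsup\ \varepsilon\!\!\sum_{\varepsilon q\le2\delta}\!\!\xi_q^2\le4\delta\,\xi(\delta_1)^2+\frac8\Lambda .$$
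Let $\omega(\delta)$ be the upper limit of $\varepsilon\sum\xi_q^2$, taken over the first and last $2\delta/\varepsilon$ peaks of all clusters. Letting $\delta\to0$ and then $\Lambda\to\infty$ shows that $\omega(\delta)\to0$.

*Step 3: cells without a cluster.* The bound peaks of such a cell tend to $b_j$, where $-m''\ge c$, and their adjacent gaps tend to infinity. We may assume that $\varepsilon\sum\xi_n^2$, taken over all these peaks, has a limit $S$. By (3.5), these peaks and their adjacent gaps contribute at least $cS-o(1)$ to $\varepsilon\Psi''$.

*Step 4: conclusion.* All remaining terms involve only loose peaks, where $\xi$ vanishes, and the peaks counted in $\omega(\delta)$. Consequently,
$$\sum_{\text{clusters}}\mathcal Q_\delta+cS\le C\omega(\delta).$$
Thus $S=0$, and each term in (3.7) tends to zero as $\delta\to0$. The integral shows that $\xi=\gamma\ell$ on each cluster, for a constant $\gamma$. The boundary terms then equal $\gamma^2|\mu'|\sigma\ell$.

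By regularity, $\mu'\ne0$ at one end of the cluster, while $\ell\to\infty$ there. Hence $\gamma=0$. Together with Step 2 and $S=0$, this gives $\varepsilon\sum_n\xi_n^2\to0$. ∎

**Remark 3.4.** If both ends of a cluster are minima of $\mu$, the boundary terms in (3.7) vanish in the limit for $\xi=\ell$. This displacement slides the whole cluster along itself. Excluding it is the only purpose of Hypothesis 2.

### 3.4 The equations for the loose peaks

**Proposition 3.5.** There are at most $3^{k+1}$ convergent sequences of a given type with a regular profile that are pairwise distinct for every $\varepsilon$. If no end of a cluster is a minimum of $\mu$, there is at most one, and it eventually consists of nondegenerate critical points of $\Phi$.

*Proof.* Consider finitely many such sequences, and call one of them $s$. Let $J$ index the minima that carry loose peaks. We write the position of the loose peak at $a_j$ as $a_j^\varepsilon/\varepsilon+\tau_j$. Choose a ball $\mathcal B\subset\mathbb R^J$ that contains, well inside, the vectors $\tau$ of all our sequences. For $\tau\in\mathcal B$ and $\xi\in X$ with $\|\xi\|_s\le1$, let $s(\tau,\xi)$ be obtained from $s$ by moving the loose peaks to $\tau$ and displacing the bound peaks by $\xi$. Then $\|s(\tau,\xi)-s\|_s$ is bounded.

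*Elimination of the bound peaks.* On this set, each derivative of $\Psi$ of order at least two is uniformly bounded with respect to $\|\cdot\|_s$. To see this, note that a gap contributes at most $Cw_n$ times a product of factors $|\Delta_n|+\varepsilon|\bar\xi_n|$. We estimate two factors by the Cauchy–Schwarz inequality, using $\varepsilon^2w_n\le C$, and the others by the maximum norm. The terms containing $m$ are treated in the same way. By Proposition 3.3, $\Psi$ is also uniformly convex in $\xi$.

At $\xi=0$, the gradient of $\Psi$ in $\xi$ is supported on the neighbours of the loose peaks. Its entry at a neighbour is $O(w)$, where $w$ is the bounded weight of the connecting gap. If $w\not\to0$, the neighbour tends to the same minimum. By Lemma 3.2(1), it is then the extreme peak of a cluster ending at that minimum, say the peak $q=1$. For each fixed $Q$,
$$|\xi_1|\le\Big(Q^{-1/2}+\Big(\sum_{q<Q}w_q^{-1}\Big)^{1/2}\Big)\|\xi\|_s ,$$
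and $w_q\to\infty$ for each fixed $q$ by Lemma 3.2(2). Hence $|\xi_1|\le o(1)\|\xi\|_s$. In all cases, the gradient is $o(1)$ in the dual norm.

It follows that $\Psi$ has a unique critical point $\xi(\tau)$ in the unit ball of $X$, and that $\|\xi(\tau)\|_s\to0$. By the implicit function theorem, each derivative of $\xi(\tau)$ is uniformly bounded.

*The reduced map.* Let $F^\varepsilon(\tau)$ be the gradient of $\Psi$ in the loose variables at $s(\tau,\xi(\tau))$. For the loose peak at $a_j$, with index $n$,
$$F_j^\varepsilon=-\varepsilon^{-1}m'(a_j^\varepsilon+\varepsilon\tau_j)+\varepsilon^{-2}(H_n-H_{n-1})+O(\varepsilon).$$
The map $F^\varepsilon$ is tame. Since $\xi(\tau)\to0$ and $R_{\ell\ell}/R_\ell\to-1$, it converges along a subsequence, with all derivatives, to
$$F_j(\tau)=-A_*\mu''(a_j)\,\tau_j+B_j^+e^{\tau_j}-B_j^-e^{-\tau_j},\qquad B_j^\pm\ge0 .\tag{3.8}$$
As seen above, $B_j^\pm=0$ unless a cluster ends at $a_j$.

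Let $s'$ be any of our sequences, with loose positions $\tau'$. Both $s'$ and $s(\tau',\xi(\tau'))$ are critical points of $\Psi$ restricted to the same translate of $X$. By Proposition 3.3, $\Psi$ is strictly convex on the segment between them, so they coincide. Distinct sequences therefore give distinct zeros of $F^\varepsilon$. If $J$ is empty, this already proves the proposition.

If no cluster ends at a minimum, then $F$ is an invertible linear map. So $F^\varepsilon$ has at most one zero, and $DF^\varepsilon$ is invertible there. Since $DF^\varepsilon$ is the Schur complement of the positive definite block $\Psi''|_X$, the Hessian $\Psi''$ is invertible too.

*Counting the zeros.* In general, $F_j$ depends only on $\tau_j$, and it is either linear or has a positive third derivative. It has at most three zeros, counted with multiplicity. It remains to prove the following: if $Q$ distinct zeros $\tau^0,\dots,\tau^{Q-1}$ of $F^\varepsilon$ converge to a point at which $F_j$ vanishes to order $\nu_j$ for each $j$, then $Q\le\prod_j\nu_j$.

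Translate that point to the origin, and let $\mathcal P$ be the space of polynomials of degree less than $Q$. The Kergin interpolant of a smooth function $f$ is
$$\Pi f(\tau)=\sum_{i=0}^{Q-1}\int_{\Sigma_i}D^if\Big(\sum_{l=0}^i\vartheta_l\tau^l\Big)[\tau-\tau^0,\dots,\tau-\tau^{i-1}]\,d\vartheta ,$$
where $\Sigma_i$ is the standard simplex of volume $1/i!$. It belongs to $\mathcal P$ and agrees with $f$ at the $Q$ points [17].

Evaluation at these points maps $\mathcal P$ onto $\mathbb R^Q$, and it annihilates $\Pi(fF_j^\varepsilon)$ for all $f\in\mathcal P$ and $j\in J$. These polynomials thus span a subspace of codimension at least $Q$. They converge to the Taylor polynomials of $fF_j$, and rank cannot increase in a limit. The span of the Taylor polynomials contains every monomial in $\mathcal P$ that is divisible by some $\tau_j^{\nu_j}$. Its codimension is therefore at most $\prod_j\nu_j$, as required. ∎

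**Corollary 3.6.** Assume Hypothesis 2. For small $\varepsilon$, at most $9^{k+1}$ solutions have any prescribed numbers of peaks in the $k$ cells.

*Proof.* Otherwise we obtain $9^{k+1}+1$ pairwise distinct convergent sequences with the same numbers of peaks in the cells. At each minimum, a sequence has no loose peak, or one in the cell on the left, or one in the cell on the right. More than $3^{k+1}$ of the sequences agree in all these choices, and so have the same type. This contradicts Proposition 3.5. ∎

## 4 Applications

We now apply Section 3 to (1.1). We first treat solutions that stay below the capacities, and then show that the others do not affect the leading term.

### 4.1 Exact multiplicity below the capacities

*Proof of Theorem 1.3.* The cluster around $b_j$ with mass $\kappa_j-\delta/2$ has its closure inside $(a_{j-1},a_j)$. Choose $d$ so small that these $k$ clusters are at distance more than $2d$ from all minima, measured in $x$.

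Consider a convergent sequence of solutions with $\varepsilon n_j\le\kappa_j-\delta$ for all $j$. The density in Lemma 3.1 increases pointwise when the level decreases, so its clusters lie inside those just chosen. By Lemma 3.2, every peak within distance $2d$ of a minimum is eventually loose. Since every sequence has a convergent subsequence, there is an $\varepsilon_0$ such that all solutions with $\varepsilon\le\varepsilon_0$ and $\varepsilon n_j\le\kappa_j-\delta$ satisfy:

- $e_j\in\{0,1\}$ for all $j$, and $(e,n)\neq0$;
- no peak of $u$ or $U$ is at a distance between $d/2$ and $2d$ from a minimum.

Two such convergent sequences with equal $(e,n)$ have the same type. By Proposition 3.5, after decreasing $\varepsilon_0$, each such solution is determined by $(e,n)$ and is a nondegenerate critical point of $\Phi$.

To prove existence, fix $(e,n)\ne0$, and let $\mathcal I$ be the interval of all $\varepsilon\in(0,\varepsilon_0]$ with $\varepsilon n_j\le\kappa_j-\delta$ for all $j$. The set of $\varepsilon\in\mathcal I$ for which a solution with these data exists is open in $\mathcal I$, by nondegeneracy. It is closed in $\mathcal I$, because the points $z_n$ are bounded and the gaps are at least $\ell_0+c$. The second property above keeps $(e,n)$ constant in both arguments. It thus suffices to find a solution for very small $\varepsilon$, with $(e,n)$ fixed. Such solutions were constructed in [4, 5], and we include a short argument.

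Fix a small $d'>0$. If $e_j=1$, let one peak range over $|z-a_j|\le d'$. If $n_j\ge1$, place a group of $n_j$ peaks with the first in $|z-b_j|\le d'$ and with gaps in $[\frac32|\log\varepsilon|,3|\log\varepsilon|]$. These conditions define a box, on which different groups interact only by exponentially small terms.

Within a group of size $\nu$, let $S_q$ be the sum of the derivatives of $\Phi$ with respect to the first $q$ peaks. Then
$$S_q=H_q-\varepsilon\sum_{i\le q}m'(z_i)+O(\varepsilon^{5/2}),$$
and $H_\nu$ is exponentially small. So $S_\nu$ has opposite signs on the two faces for the position of the group. The same holds for a single peak near $a_j$. For $q<\nu$,
$$S_q-\frac q\nu S_\nu=H_q-\frac\varepsilon\nu\sum_{i\le q<l}\big(m'(z_i)-m'(z_l)\big)+O(\varepsilon^{5/2}).$$
Since $\mu''(b_j)<0$, the subtracted term is positive and comparable to $\varepsilon^2|\log\varepsilon|$. The expression is therefore positive when $\ell_q=\frac32|\log\varepsilon|$ and negative when $\ell_q=3|\log\varepsilon|$. The Poincaré–Miranda theorem provides a critical point of $\Phi$ in the box. ∎

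### 4.2 The Weyl law

*Proof of Theorem 1.2.* For fixed $\delta$, Theorem 1.3 accounts for exactly
$$2^{k+1}\prod_{j=1}^k\Big(\Big\lfloor\frac{\kappa_j-\delta}{\varepsilon}\Big\rfloor+1\Big)-1\tag{4.1}$$
solutions. Take a convergent sequence of other solutions, and let $(\mathsf m_1,\dots,\mathsf m_k)$ be the limiting masses of the cells. Then $\mathsf m_j\ge\kappa_j-\delta$ for some $j$.

If $\mathsf m_j>\kappa_j$ for some $j$, the level of the cluster containing $b_j$ is below $V_j^\theta$. That cluster contains an adjacent minimum $a_i$, with $1\le i\le k-1$, and hence both $b_i$ and $b_{i+1}$. It follows that
$$(\mathsf m_i,\mathsf m_{i+1})=(M_i(v),M_{i+1}(v))\quad\text{for some }v\in[\min\mu,\mu(a_i)].$$
These pairs form the graph of a continuous function. All mass vectors of this kind therefore lie in a fixed compact set $\mathcal Z\subset\mathbb R^k$ of Lebesgue measure zero.

In either case, the mass vector belongs to the compact set
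$$\mathcal K_\delta=\mathcal Z\cup\Big(\prod_j[0,\kappa_j]\setminus\prod_j[0,\kappa_j-\delta)\Big),$$
which has measure at most $C\delta$. So for every solution not counted in (4.1), $\varepsilon$ times its vector of numbers of peaks in the cells lies within $o(1)$ of $\mathcal K_\delta$. At most $(C\delta+o(1))\varepsilon^{-k}$ integer vectors have this property. By Corollary 3.6, each belongs to at most $9^{k+1}$ solutions.

Hence $\mathcal N(\varepsilon)$ is finite, and it exceeds (4.1) by at most $9^{k+1}(C\delta+o(1))\varepsilon^{-k}$. Letting $\varepsilon\to0$ and then $\delta\to0$ completes the proof. ∎

**Remark 4.1.** The proof also describes a solution chosen uniformly at random. Its numbers of peaks in the intervals $(a_{j-1},a_j)$, multiplied by $\varepsilon$, are asymptotically independent and uniformly distributed on $[0,\kappa_j]$. For a double well with unequal minima, Theorem 1.2 reads $\mathcal N(\varepsilon)\sim4\kappa_1/\varepsilon$.

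## A Passage times

We prove Lemma 2.2. For bounded $\lambda$, the claims follow from smooth dependence on parameters over bounded time intervals. Let $\lambda$ be large. By symmetry it suffices to treat $T_+$. Put
$$\gamma=1/K(z_*),\qquad\zeta=z_*+\varepsilon\lambda,\qquad r=t-t_*-\lambda,\qquad\varphi(r)=e^{-\lambda}\cosh(r+\lambda),$$
and write $K(z_*)^{1/(p-1)}U=\varphi Y$. Variation of constants gives
$$Y(r)=1-\gamma\int_{-\lambda}^r\Gamma\,K(\zeta+\varepsilon r')\,Y(r')^p\,dr',\qquad\Gamma=\sinh(r-r')\frac{\varphi(r')^p}{\varphi(r)} .\tag{A.1}$$
We regard $\gamma$, $\zeta$ and $\lambda$ as independent parameters, with $\gamma$ in a compact subset of $(0,\infty)$.

For $r\ge-\lambda$ we have $e^r/2\le\varphi\le e^r$, and the derivatives of $\log\varphi$ are bounded. Hence $\Gamma$ and all its derivatives are $O(e^{(p-1)r'})$ for $-\lambda\le r'\le r$. Fix $r_0$ sufficiently negative. Then (A.1) is a uniform contraction on $\{|Y-1|\le1/2\}$ over $[-\lambda,r_0]$, and $U''>0$ on this interval.

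Differentiating (A.1) with respect to $r,\gamma,\zeta,\lambda$ shows, by induction on the order, that every derivative of $Y$ is uniformly bounded. Indeed, the highest derivative appears under the integral only through the linearized contraction. All other terms, including the boundary terms at $r'=-\lambda$, contain only lower derivatives.

Replacing $\lambda$ by $\infty$ changes $\Gamma$ and $\Gamma_r$ by $O(e^{(p-1)r'}e^{-2(r'+\lambda)})$, and it adds a tail of size $O(e^{-(p-1)\lambda})$ to the integral. So the Cauchy data at $r_0$ converge uniformly as $\lambda\to\infty$. By interpolation, their $\lambda$-derivatives tend to zero.

For $\lambda=\infty$ and the frozen coefficient $\gamma K(\zeta)$, the solution is the autonomous homoclinic orbit. It reaches a nondegenerate maximum within a bounded time after $r_0$. For large $\lambda$ and small $\varepsilon$, the first maximum therefore occurs at $r=B(\gamma,\zeta,\lambda)$, where $B$ is tame and $B_\lambda\to0$ as $\lambda\to\infty$.

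Substituting the values of $\gamma$ and $\zeta$ shows that $T_+-\lambda=B$ is tame, and that
$$\partial_\lambda T_+=1+B_\lambda+\varepsilon B_\zeta\to1 .$$
Furthermore, $\varepsilon^{-1}(E(t_+)-E(t_*))$ is the integral of $K'U^{p+1}/(p+1)$ over $-\lambda\le r\le B$. The integrand and its derivatives are $O(e^{(p+1)r})$, so this integral is tame. This proves items 1 and 2.

Finally, a positive solution that tends to zero at $-\infty$ decays exponentially. It is therefore asymptotic to $\frac12e^{t-t_1}$ for a unique $t_1$. It solves (A.1) with $\lambda=\infty$, $\gamma=1$, $\zeta=\varepsilon t_1$ and $r=t-t_1$, and every $t_1$ arises in this way. Its first critical point is the nondegenerate maximum $t_1+B(1,\varepsilon t_1,\infty)$. This is an increasing bijection of $t_1\in\mathbb R$, which proves item 3. ∎
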